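# A short proof that minimal sets of amenable group actions on dendrites are equicontinuous

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi and Ye proved that every minimal set of an amenable group acting on a dendrite is equicontinuous, and is either finite or a Cantor set. We give a one-page proof. It covers the minimal set by the translates of a single branch of small invariant measure, and both conclusions follow directly from this cover. No fixed-point theorem, structure theorem or case analysis is needed.

## 1. Introduction

A *dendrite* is a nonempty, compact, locally connected metric space $(X,d)$ in which any two distinct points $x,y$ are joined by a unique arc $[x,y]$. We put $[x,x]=\{x\}$.

Let a group $G$ act on $X$ by homeomorphisms. A *minimal set* is a nonempty closed invariant set $K$ in which every orbit is dense. The action on $K$ is *equicontinuous* if for every $\varepsilon>0$ there is $\delta>0$ such that $d(gx,gy)\le\varepsilon$ for all $g\in G$ and all $x,y\in K$ with $d(x,y)<\delta$.

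**Theorem** (Shi and Ye [9]). *Let an amenable group $G$ act on a dendrite $X$, and let $K$ be a minimal set. Then the action on $K$ is equicontinuous, and $K$ is either finite or homeomorphic to the Cantor set.*

This extended Naghmouchi's result for $G=\mathbb Z$ (see [9]). It also answered a question of Glasner and Megrelishvili [3], who had shown that $K$ is almost automorphic.

### Earlier proofs

I know of three. Each uses the existence of a finite orbit in $X$, which for amenable groups is a separate theorem ([8]; see also [2]).

1. **Shi and Ye [9]** take an invariant set of at most two points and collapse the arc it spans to a fixed point. They exclude regionally proximal pairs in four configurations and invoke the regional proximality criterion for equicontinuity. For the Cantor statement they apply the finite-orbit theorem again, to a subgroup of finite index.

2. **El Abdalaoui and Naghmouchi [1]** prove equicontinuity of minimal sets for every action on a local dendrite that has a finite orbit. Their deduction for dendrites is short, but it starts from a structure theorem of Marzougui and Naghmouchi [4]. That theorem identifies an infinite minimal set with the set of end points of its convex hull, and approximates the hull by increasing finite trees whose end points form finite orbits. The Cantor statement is also taken from [4].

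3. **Shi, Wang and Yu [6, Theorem A]** prove both conclusions for every action of a countable group on a regular curve that has a finite orbit. They construct invariant neighbourhoods with finite boundary, then an exhaustion by invariant continua, and finally a profinite group acting transitively on the minimal set. Their Theorem B classifies the minimal sets that carry an invariant measure, using in addition the structure theory of tame systems.

### What is new

The contribution of this note is the proof. The results of [1] and [6] cover more general spaces, and I do not reprove them.

The proof has two elementary lemmas, neither of which involves a group. A branch of small measure meets the support of the measure in a set of small diameter (Lemma 1), and branches of small positive measure exist (Lemma 2). The translates of one such branch then form an invariant open cover of $K$ of small mesh, and the theorem follows. No finite orbit is assumed or constructed, and the finite-orbit theorem, the regional proximality criterion and the structure theorems above are all avoided.

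Some ingredients have antecedents. An invariant measure of full support is used in [9], to prevent one branch from being mapped well inside another. End points of the convex hull are central in [4]. Lemma 1 is a measure-theoretic relative of a topological lemma of Wang, Shi, Xu and Xie [10] on large connected open sets with boundedly many boundary points. In [7, §3] that lemma is applied to small neighbourhoods of a point of finite order, for actions that are minimal on a whole regular curve.

## 2. Standard facts

We use the Lebesgue number lemma, and Brouwer's theorem that a nonempty, totally disconnected, compact metric space without isolated points is a Cantor set. We also use two textbook facts.

**(A)** *An amenable group acting on a nonempty compact metric space preserves a Borel probability measure.*

For a countable group with Følner sequence $(F_n)$, take any weak\* limit point of $|F_n|^{-1}\sum_{g\in F_n}\delta_{gx}$. For continuous actions of arbitrary amenable topological groups, (A) is immediate from the fixed-point definition of amenability.

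**(D)** *Every connected subset of a dendrite is arcwise connected* [5, Proposition 10.9]. Thus a connected set that contains $x$ and $y$ contains $[x,y]$.

A **branch** with **root** $c\in X$ is a connected component $U$ of $X\setminus\{c\}$. Branches are open, because $X$ is locally connected, and homeomorphisms send branches to branches. The definition of a component gives:

**(B)** *A connected set that meets $U$ and does not contain $c$ is contained in $U$.*

## 3. The proof

In both lemmas, $\mu$ is a Borel probability measure on the dendrite $X$, and $K$ is its support.

**Lemma 1.** *For every $\varepsilon>0$ there is $t>0$ such that every branch $U$ with $\mu(U)<t$ satisfies $\operatorname{diam}(U\cap K)\le\varepsilon$.*

*Proof.* Cover $K$ by finitely many connected open sets $W_i\subset X$, each meeting $K$ and of diameter at most $\varepsilon/2$. Put $t=\min_i\mu(W_i)>0$.

A branch $U$ with $\mu(U)<t$ contains no $W_i$. So by (B), every $W_i$ that meets $U$ contains the root of $U$. Hence every point of $U\cap K$ is within $\varepsilon/2$ of the root. ∎

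**Lemma 2.** *If $\mu$ has no atoms, then for every $t>0$ some branch $U$ meets $K$ and has $\mu(U)<t$.*

*Proof.* Fix $o\in X$ and give $X$ the partial order of a rooted tree: $x\le y$ if $x\in[o,y]$. Put $S_x=\{y\in X:y\ge x\}$. Then $S_o=X$. For $x\ne o$, (D) shows that $S_x$ is the complement of the component of $X\setminus\{x\}$ containing $o$. So every $S_x$ is closed.

As $x$ runs through a chain in $K$, the nonempty compact sets $K\cap S_x$ are nested, and any common point is an upper bound for the chain. By Zorn's lemma, $K$ has a maximal element $e$. Thus $K\cap S_e=\{e\}$, so $\mu(S_e)=0$. In particular $e\ne o$.

Choose points $o<c_1<c_2<\cdots<e$ converging to $e$. The sets $S_{c_n}$ decrease, and their intersection is $S_e$ because every arc $[o,y]$ is closed. Hence $\mu(S_{c_n})<t$ for some $n$. Let $U$ be the component of $X\setminus\{c_n\}$ containing $e$. Since $e\in S_{c_n}$, this is not the component containing $o$. Therefore $U\subset S_{c_n}$ and $\mu(U)<t$. ∎

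**Proof of the Theorem.** An action on a finite set is equicontinuous, so assume that $K$ is infinite. By (A), $K$ carries an invariant probability measure $\mu$, which we regard as a measure on $X$. Its support is closed and invariant, so it equals $K$. It has no atoms, since the orbit of an atom would be finite and dense in $K$.

Given $\varepsilon>0$, take $t$ from Lemma 1 and then $U$ from Lemma 2. By minimality, the branches $hU$, $h\in G$, cover $K$. They all have measure $\mu(U)<t$, so Lemma 1 gives

$$
\operatorname{diam}(hU\cap K)\le\varepsilon\qquad\text{for every }h\in G. \tag{$*$}
$$

*Equicontinuity.* Let $\delta$ be a Lebesgue number of this open cover of $K$. Any $x,y\in K$ with $d(x,y)<\delta$ lie in a common $hU$. For every $g\in G$, the points $gx,gy$ then lie in $ghU\cap K$, so $d(gx,gy)\le\varepsilon$ by $(*)$.

*$K$ is a Cantor set.* An isolated point of $K$ would be an atom of $\mu$, so there is none. If $K$ is not totally disconnected, then by (D) it contains an arc $[a,b]$ with $a\ne b$. Pick $x\in[a,b]\setminus\{a,b\}$, and form the cover above with

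$$
\varepsilon<\min\{d(x,a),\,d(x,b)\}.
$$

Some branch $hU$ contains $x$. Its root is not $x$, so it lies on at most one of the arcs $[x,a]$ and $[x,b]$. By (B), $hU$ contains $a$ or $b$, contradicting $(*)$. Thus $K$ is totally disconnected, and Brouwer's theorem completes the proof. ∎

## 4. Remarks

**The group.** Amenability was used only to obtain $\mu$. The proof applies unchanged to any group, countable or not, and any minimal set that carries an invariant Borel probability measure. Some hypothesis is needed: the free group of rank two acts on the end compactification of its Cayley tree, which is a dendrite, and its action on the ends is minimal but not equicontinuous.

**The space.** Lemma 1 and the deduction of equicontinuity use only compactness and local connectedness. So let $X$ be any locally connected metric continuum, of any dimension, and let $K$ be an infinite minimal set with an invariant probability measure $\mu$. Suppose that $K$ contains an *end point* $e$ of $X$, meaning a point with arbitrarily small open neighbourhoods $V$ whose boundary is a single point $c$. The component of $X\setminus\{c\}$ containing $e$ lies in $V$, and $\mu(V)\to\mu(\{e\})=0$ as $V$ shrinks. This replaces Lemma 2, so the action on $K$ is again equicontinuous.
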